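\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{The}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\gm}{\Gamma_{\m}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\dg}[1]{{\langle #1\rangle}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\gr}{gr}
\newcommand{\grm}{\gr_{\m}}
\DeclareMathOperator{\bdeg}{bdeg}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\embcod}{embcod}
\DeclareMathOperator{\embdim}{embdim}
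\DeclareMathOperator{\End}{end}
\DeclareMathOperator{\range}{range}

\title{\textbf{The Extremal Cohomological Degree, Hilbert Functions\\ and Nonlinear Resolution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a finitely generated module of dimension $d$ over a Noetherian local ring $(R,\m)$ with infinite residue field $k$. Gunston proved that the number of generators $\nu(M)$ equals the extremal cohomological degree $\bdeg(M)$ precisely when $\grm(M)$ has a linear resolution. We extend this theorem to every value of $\delta=\bdeg(M)-\nu(M)$.

We attach to $M$ a homogeneous $k$-algebra $A$ of dimension $d$ and embedding codimension $\delta$. It has the same regularity as $\grm(M)$, and its Hilbert function gives exactly the difference between the Hilbert--Samuel function of $M$ and that of a module with linear resolution. Gunston's theorem is the case in which $A$ is a polynomial ring. Conversely, the Hilbert function and regularity of every homogeneous algebra of positive depth arise in this way. For modules of positive depth, this determines all the possible differences.

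We deduce sharp bounds for Hilbert functions and regularity, and bounds for the nonlinear Betti numbers which are proportional to $\delta$. We also show that the rigidity of Hilbert functions in Sally's conjecture fails without the Cohen--Macaulay hypothesis: every proper subscheme of $\mathbf P^d$ already appears when $\delta\le 1$.
\end{abstract}

\section*{Introduction}

Our subject is modules with fewer generators than their degree allows.

\bigskip

Let $(R,\m)$ be a Noetherian local ring with infinite residue field $k$, and let $M\neq0$ be a finitely generated module of dimension $d$. When $M$ is Cohen--Macaulay, its number of generators $\nu(M)$ is at most its multiplicity. Brennan, Herzog and Ulrich \cite{BHU} showed that equality is equivalent to $\grm(M)$ having a linear resolution over a polynomial ring. For other modules one replaces the multiplicity by a cohomological degree $\Deg(M)$ in the sense of \cite{DGV}. Gunston \cite[Theorem 3.1.2]{G} showed that the smallest of these, $\bdeg(-)$, is determined by three rules:
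\[
\bdeg(0)=0,\qquad \bdeg(M)=\ell(\gm(M))+\bdeg(M/\gm(M)),\qquad \bdeg(M)=\bdeg(M/xM).
\]
Here $\gm=H^0_\m$, and the last rule applies when $\depth(M)>0$ and $x\in\m$ is generic. Building on work of Yoshida \cite{Y}, he then proved the following.

\begin{The}[Gunston {\cite[Theorem 3.3.1]{G}}]\label{gunston}
One has $\nu(M)=\bdeg(M)$ if and only if $\grm(M)$ has a linear resolution.
\end{The}

We ask what takes the place of this theorem when the number
\[
\delta(M)=\bdeg(M)-\nu(M)
\]
is positive. For Cohen--Macaulay modules, the case $\delta(M)=1$ belongs to the circle of Sally's conjecture, proved by Rossi and Valla \cite{RV96} and by Wang \cite{W}; see \cite[Chapter 4]{RV} for modules. Larger values are studied through the Sally modules of Vasconcelos \cite{V} and their filtration by Vaz Pinto \cite{VP}. Corso \cite{C} considers Sally modules over rings which are not Cohen--Macaulay. There are also upper bounds for regularity in terms of a cohomological degree \cite{RTV,L,N} or of the Hilbert coefficients \cite{DH}. Those bounds increase with the multiplicity, so they do not contain Theorem \ref{gunston}.

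Our answer is a pair of equalities, valid for all $M$. To state it, we split $\bdeg(M)$ into the pieces produced by the three rules.

\begin{Def}\label{intro-def}
Let $x_1,\dots,x_d$ be generic elements of $\m$, and put $M^{(i)}=M/(x_1,\dots,x_i)M$. Let $b_0=\ell(\gm(M))$, and for $1\le i\le d$ let $b_i$ be the length of the cokernel of $\gm(M^{(i-1)})\to\gm(M^{(i)})$. The \emph{defect sequence} of $M$ is
\[
a_j=\sum_{i=0}^d b_i\binom{j+i-1}{i}-\ell(M/\m^jM),\qquad j\ge1 .
\]
\end{Def}

We have $\bdeg(M)=\sum b_i$, and hence $a_1=\delta(M)$. The sum in the definition is the Hilbert--Samuel function of $\bigoplus_i k[T_1,\dots,T_i]^{b_i}$, which has a linear resolution. In Section \ref{sec-algebra} we prove our main theorem.

\begin{The}\label{intro-main}
There is a homogeneous $k$-algebra $A$ of dimension $d$ such that
\begin{enumerate}
\item $\embcod(A)=\bdeg(M)-\nu(M)$;
\item $H(A;j)=\binom{j+d-1}{j}+a_j$ for all $j\geq 1$;
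\item $\reg(A)=\reg(\grm(M))$.
\end{enumerate}
If $M$ has positive depth, then so does $A$.
\end{The}

Here $H(A;-)$ is the Hilbert function and $\embcod(A)=H(A;1)-\dim A$. A homogeneous algebra has regularity $0$ exactly when it is a polynomial ring, that is, when its embedding codimension is $0$. So Theorem \ref{gunston} is the first case of Theorem \ref{intro-main}. In Section \ref{sec-converse} we show that for modules of positive depth these invariants satisfy no further restriction.

\begin{The}\label{intro-converse}
For every homogeneous $k$-algebra $A$ of dimension $d$ and positive depth, there is a module $M$ of dimension $d$ and positive depth for which (1), (2) and (3) hold.
\end{The}

Together with Macaulay's theorem, this gives a numerical classification. We write $h\mapsto h^{\dg j}$ for Macaulay's bound in degree $j$.

\begin{The}\label{intro-macaulay}
Let $d\ge1$, let $a_1,a_2,\dots$ be nonnegative integers, and put $a_0=0$ and
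\[
h_j=\binom{j+d-2}{j}+a_j-a_{j-1},\qquad j\geq 1.
\]
Then $(a_j)$ is the defect sequence of a module of dimension $d$ and positive depth if and only if $a_j=O(j^{d-1})$ and $0\le h_{j+1}\le h_j^{\dg j}$ for all $j\ge1$.
\end{The}

Section \ref{sec-bounds} contains bounds which do not involve the number of generators. With $\delta=\delta(M)$ and $n=\embdim(R)$, we obtain the sharp inequality
\[
0\le a_j\le\binom{j+d+\delta-1}{j}-\binom{j+d-1}{j},
\]
a sharp bound of Gotzmann type for $\reg(\grm(M))$, and explicit inequalities
\[
\beta_{p,p+q}(\grm(M))\le c(n,p,q)\cdot\delta\qquad(q\ge1).
\]
The upper bounds remain true with $\Deg(M)-\nu(M)$ in place of $\delta$, for any cohomological degree. In Section \ref{sec-one} we classify the defect sequences with $\delta(M)=1$ in every depth, and we apply Theorem \ref{intro-main} to local rings. For $\delta(M)\ge2$ and depth zero, we determine which polynomials the sequence $(a_j)$ can eventually agree with, but we do not classify its initial terms.

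The proof of Theorem \ref{intro-main} filters the Rees module by monomials in reverse lexicographic order. That this order preserves regularity is the insight of Bayer and Stillman \cite{BS}. Monomial filtrations of Rees algebras were used for $d$-sequences by Herzog, Trung and Ulrich \cite{HTU}, and Trung \cite{T} computed the regularity of Rees algebras from filter-regular sequences. When $M$ is Cohen--Macaulay, $a_j=\ell(\m^jM/(x_1,\dots,x_d)^jM)$, and our filtration is a relative of the one in \cite{VP}. For general $M$, the point is that the torsion of the factors has length exactly $a_j$ and accounts for all of the regularity. A realization theorem of a different kind, for Sally modules of $\m$-primary ideals in Cohen--Macaulay rings, appears in \cite[Theorem 4.1]{U}.

\section{Preliminaries}

Throughout, $(R,\m)$ is a Noetherian local ring with infinite residue field $k$, and $M\ne0$ is a finitely generated $R$-module of dimension $d$. A homogeneous algebra is a standard graded one. If $E$ is a graded module, $E_{\dg j}$ is its component of degree $j$, $E[1]$ is its shift, and $\End(E)=\sup\{\,j\mid E_{\dg j}\neq0\,\}$.

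\subsection{Superficial Sequences and the Defect Sequence}

It costs nothing to work with an arbitrary $\m$-primary ideal $I$, and we do so until the end of Section \ref{sec-algebra}.

An element $x\in I$ is \emph{superficial} on $M$ if its class in $I/I^2$ acts on $\gr_I(M)$ with kernel of finite length. If $d>0$, this implies (see \cite[Chapter 1]{RV}) that $\dim M/xM=d-1$ and
\begin{equation}\label{superficial}
\ell(0:_Mx)<\infty,\qquad xM\cap I^jM=xI^{j-1}M\quad\text{for } j\gg0 .
\end{equation}
Fix generators $x_1,\dots,x_n$ of $I$, where $n\ge d$, and put $M^{(i)}=M/(x_1,\dots,x_i)M$. We assume that $x_i$ is superficial on $M^{(i-1)}$ for $1\le i\le d$. Let $N_i$ be the preimage in $M$ of $\gm(M^{(i-1)})$, so that $N_i=M$ for $i>d$. Put
\begin{gather*}
b_0(M)=\ell(N_1),\qquad b_i(M)=\ell\bigl(N_{i+1}/(N_i+x_iM)\bigr)\quad(1\le i\le d),\\
a_j(M)=\sum_{i=0}^d b_i(M)\binom{j+i-1}{i}-\ell(M/I^jM)\quad (j\geq 1).
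\end{gather*}
This agrees with Definition \ref{intro-def}.

Write $L=\gm(M)$ and $\ov M=M/L$. The submodules corresponding to $N_i$ in $\ov M$ are the $N_i/L$. Hence $b_0(\ov M)=0$ and $b_i(\ov M)=b_i(M)$ for $i\ge1$, and therefore
\begin{equation}\label{bar}
a_j(M)=a_j(\ov M)+\ell(L\cap I^jM).
\end{equation}
If $\depth(M)>0$, then $b_i(M/x_1M)=b_{i+1}(M)$, where the left side is computed from $x_2,\dots,x_d$.

When $I=\m$, we always take the sequence to be \emph{generic}. This means that the class of $x_i$ lies in a suitable nonempty Zariski-open subset of $\m/\m^2$, depending on $x_1,\dots,x_{i-1}$ and on the finitely many modules under discussion. We may then require both that $x_i$ be superficial on $M^{(i-1)}$ and that the third rule for $\bdeg(-)$ apply to $x_i$ and $M/N_i$. The rules give $\bdeg(M/N_i)=b_i+\bdeg(M/N_{i+1})$, so
\begin{equation}\label{a1}
\bdeg(M)=b_0+\dots+b_d\qquad\text{and}\qquad a_1(M)=\delta(M).
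\end{equation}

\subsection{Rees Modules and Castelnuovo--Mumford Regularity}

Let $B=R[T_1,\dots,T_n]$, and let $P=k[T_1,\dots,T_d]$, regarded as a quotient of $B$. The regularity of a finitely generated graded $B$-module $E$ is $\reg(E)=\max_i\{\End(H^i_{B_+}(E))+i\}$. Put
\[
Z_i(E)=0:_{E/(T_1,\dots,T_{i-1})E}T_i\quad(1\le i\le n),\qquad Z_\infty(E)=E/(T_1,\dots,T_d)E .
\]

\begin{Proposition}\label{reg-formula}
If $Z_1(E),\dots,Z_d(E)$ and $Z_\infty(E)$ vanish in large degrees, then $\reg(E)$ is the largest degree in which one of them is nonzero.
\end{Proposition}

\begin{proof}
This is standard. Suppose $T$ is a linear form such that $0:_ET$ vanishes in large degrees. Then $0:_ET$ has the same end as $H^0_{B_+}(E)$. The long exact sequence in local cohomology gives
\[
\max_{i\ge1}\{\End(H^i_{B_+}(E))+i\}\le\reg(E/TE)\le\reg(E);
\]
see \cite[Proposition 18.3.11]{BrSh}. Thus $\reg(E)=\max\{\End(0:_ET),\reg(E/TE)\}$. Apply this $d$ times, and note that $\reg(Z_\infty(E))=\End(Z_\infty(E))$.
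\end{proof}

The Rees module $\RR=\RR(M)=\bigoplus_{j\ge0}I^jM$ is a graded $B$-module, with $T_i$ acting by $x_i\colon I^jM\to I^{j+1}M$.

\begin{Proposition}\label{rees}\leavevmode
\begin{enumerate}
\item For $0\le i\le d$, the surjection $\RR/(T_1,\dots,T_i)\RR\to\RR(M^{(i)})$ is bijective in large degrees. Proposition \ref{reg-formula} applies to $\RR$.
\item $\reg(\RR)=\reg(\gr_I(M))\geq 0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1): The first statement follows from \eqref{superficial} by induction on $i$. By the Artin--Rees lemma, a submodule of finite length of $M^{(i)}$ meets $I^jM^{(i)}$ trivially for $j\gg0$. Applied to $0:_{M^{(i)}}x_{i+1}$ for $i<d$, and to $M^{(d)}$, this gives the second statement.

(2): This is well known (see \cite{T} for rings); we recall the argument. Let $G=\gr_I(M)$. Both $\RR$ and $G$ are nonzero and generated in degree $0$, so their regularities are nonnegative. Consider
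\begin{equation}\label{two-seq}
0\lar\RR_+\lar\RR\lar M\lar0,\qquad 0\lar\RR_+[1]\lar\RR\lar G\lar0 ,
\end{equation}
where $M$ is placed in degree $0$. The first sequence gives $\reg(\RR_+)\le\max\{\reg(\RR),1\}$, and the second then gives $\reg(G)\le\reg(\RR)$. If $i+j>\reg(G)$, the two sequences give maps
\[
H^i_{B_+}(\RR)_{\dg j}\twoheadleftarrow H^i_{B_+}(\RR_+)_{\dg{j+1}}\hookrightarrow H^i_{B_+}(\RR)_{\dg{j+1}} .
\]
The right-hand map is injective because $(i,j)\ne(1,-1)$. Descending induction on $j$ shows that $H^i_{B_+}(\RR)_{\dg j}=0$.
\end{proof}

\subsection{Homogeneous Algebras}\label{classical}

We shall use three classical results.

\medskip\noindent\emph{Macaulay's theorem} \cite[Theorem 4.2.10]{BH}. If $h=\sum_{t=s}^j\binom{m_t}{t}$ with $m_j>\dots>m_s\ge s\ge1$, put $h^{\dg j}=\sum_{t=s}^j\binom{m_t+1}{t+1}$, and put $0^{\dg j}=0$. A sequence $1,h_1,h_2,\dots$ of nonnegative integers is the Hilbert function of a homogeneous $k$-algebra if and only if $h_{j+1}\le h_j^{\dg j}$ for all $j\ge1$.

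\medskip\noindent\emph{Gotzmann's theorem} \cite{Go}, \cite[Section 4.3]{BH}. The Hilbert polynomial of a homogeneous algebra $A$ of dimension $d\ge1$ has a unique expression
\begin{equation}\label{gotzmann}
\sum_{t=1}^g\binom{j+c_t-t+1}{c_t},\qquad d-1=c_1\ge\dots\ge c_g\ge0,
\end{equation}
and $\reg(A)\le g-1$ if $\depth(A)>0$. Every such expression is the Hilbert polynomial of the quotient of $k[X_0,\dots,X_d]$ by a saturated lexicographic ideal, and this quotient has regularity exactly $g-1$ \cite[Appendix C]{IK}.

\medskip\noindent\emph{Generic initial ideals} \cite{BS}, \cite[Section 15.9]{E}. Replacing a homogeneous ideal by its reverse lexicographic generic initial ideal preserves the Hilbert function, depth and regularity of the quotient. The radical of the new ideal is generated by variables. This holds in every characteristic.

\section{The Defect Algebra}\label{sec-algebra}

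We keep the ideal $I$ and the generators $x_1,\dots,x_n$ of the previous section. In view of \eqref{a1}, Theorem \ref{intro-main} is the case $I=\m$ of the following.

\begin{Theorem}\label{main}
There is a homogeneous $k$-algebra $A=P\oplus\fa$, finite over its subring $P$, in which $\fa$ is an ideal generated by linear forms, such that
\begin{enumerate}
\item $H(\fa;j)=a_j(M)$ for all $j\ge1$;
\item $\reg(A)=\reg(\gr_I(M))$;
\item if $d>0$ and $\gm(M)\cap IM=0$, then $T_1$ is regular on $A$.
\end{enumerate}
\end{Theorem}

The proof has three steps. We filter each $I^jM$ by monomials and show that the torsion of the factors has total length $a_j$. We express the lengths of the modules $Z_i(\RR)$ in terms of this torsion. Finally, we use composition series to convert the torsion into monomial ideals over $k$.

\subsection{The Reverse Lexicographic Filtration}

Let $\mu$ and $\mu'$ be monomials of the same degree in $T_1,\dots,T_n$. Write $\mu'\prec\mu$ if, at the first variable where their exponents differ, $\mu'$ has the larger exponent. This is the reverse lexicographic order with $T_1\prec\dots\prec T_n$. It is compatible with multiplication. In each degree, the monomials in the ideal $(T_1,\dots,T_i)$ precede all the others. For $\mu\ne1$, let $\range(\mu)$ be the largest $i$ such that $T_i$ divides $\mu$.

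If $E$ is a graded quotient of $M\otimes_RB$, put
\[
K_\mu(E)=\Bigl\{\,v\in M\Bigm| \mu v\in\sum_{\mu'\prec\mu}\mu'M\ \text{ in }E\,\Bigr\}.
\]
Then $K_\mu(E)\subseteq K_{T_i\mu}(E)$ for every $i$. The submodules $\sum_{\mu'\preceq\mu}\mu'M$, for $\mu$ of degree $j$, filter $E_{\dg j}$ with factors $M/K_\mu(E)$.

We shall twice use the following consequence of the snake lemma.
\begin{quote}
$(*)$ If a map of finitely filtered modules carries each step of the filtration onto the corresponding step, then its kernel has a filtration whose factors are the kernels of the induced maps on factors.
\end{quote}

\begin{Lemma}\label{length}
Suppose the natural map $M\otimes_RB\to\RR(M)$ factors through the graded quotient $E$, and that the kernel $C$ of $E\to\RR(M)$ has finite length in each degree. Then for every $\mu\neq1$, $K_\mu(E)$ is a submodule of finite colength in $N_{\range(\mu)}$, and
\[
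\sum_{\deg\mu=j}\ell\bigl(N_{\range(\mu)}/K_\mu(E)\bigr)=a_j(M)+\ell(C_{\dg j})\qquad\text{for } j\ge1 .
\]
\end{Lemma}

\begin{proof}
We assume only that $M^{(d)}$ and the modules $0:_{M^{(i-1)}}x_i$, for $i\le d$, have finite length. This is all that the definition of $a_j$ requires. It can be checked at the nonmaximal primes, so it passes to $\ov M$, and to $\ov M/x_1\ov M$ with the sequence $x_2,\dots,x_d$. We induct on $d$.

Apply $(*)$ to the surjection $E\to\RR(\ov M)$. Its kernel has length $\ell(C_{\dg j})+\ell(L\cap I^jM)$ in degree $j$. Hence $K_\mu(E)$ has finite colength in the preimage of $K_\mu(\RR(\ov M))$, and in degree $j$ these colengths add up to that number. By \eqref{bar}, it suffices to treat the module $\ov M$ with $E=\RR(\ov M)$. If $d=0$, then $\ov M=0$ and there is nothing to prove. So we may assume that $d>0$, that $\gm(M)=0$ and that $E=\RR$. Then $x_1$ is regular on $M$.

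Suppose first that $\mu=T_1\lambda$. The monomials preceding $\mu$ are the $T_1\lambda'$ with $\lambda'\prec\lambda$, and $T_1$ is regular on $\RR$. Therefore $K_\mu(\RR)=K_\lambda(\RR)$. If $\lambda=1$, this module is $0=N_1$. Otherwise $\range(\mu)=\range(\lambda)$, so the quotient attached to $\mu$ is the one attached to $\lambda$.

For the monomials in $T_2,\dots,T_n$, put $M'=M/x_1M$ and $E'=\RR/(x_1,T_1)\RR$. Thus
\[
E'_{\dg 0}=M',\qquad E'_{\dg j}=I^jM/x_1I^{j-1}M=(\RR/T_1\RR)_{\dg j}\quad(j\ge1).
\]
The module $E'$ is a quotient of $M'[T_2,\dots,T_n]$ and maps onto $\RR(M')$. The kernel $C'$ of this map fits into exact sequences
\begin{equation}\label{four}
0\lar C'_{\dg j}\lar M/I^{j-1}M\stackrel{x_1}{\lar}M/I^jM\lar M'/I^jM'\lar0 .
\end{equation}
So the induction hypothesis applies to $M'$ and $E'$, over the ring $R/x_1R$. Let $\mu\ne1$ be a monomial in $T_2,\dots,T_n$. Every multiple of $T_1$ of the same degree precedes $\mu$, so $K_\mu(\RR)$ is the preimage in $M$ of $K_\mu(E')$. Likewise $N_2,N_3,\dots$ are the preimages of the corresponding submodules of $M'$. This proves the first assertion for such $\mu$, and hence for all $\mu$ by the previous paragraph.

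Let $s_j$ be the sum in the statement, and put $s_0=a_0(M)=0$. The multiples of $T_1$ contribute $s_{j-1}$ to $s_j$, and the other monomials contribute $a_j(M')+\ell(C'_{\dg j})$. Using \eqref{four} and $b_0(M)=0$, we find
\begin{align*}
s_j-s_{j-1}&=\sum_{i=1}^db_i(M)\binom{j+i-2}{i-1}-\ell(M/I^jM)+\ell(M/I^{j-1}M)\\
&=a_j(M)-a_{j-1}(M).
\end{align*}
Hence $s_j=a_j(M)$.
\end{proof}

From now on we write $K_\mu=K_\mu(\RR)$ and, for $\mu\ne1$,
\[
w(\mu)=\ell\bigl(N_{\range(\mu)}/K_\mu\bigr).
\]
By Lemma \ref{length} and the inclusions $K_\mu\subseteq K_{T_i\mu}$, we have
\begin{equation}\label{weights}
\sum_{\deg\mu=j}w(\mu)=a_j(M),\qquad\text{and}\qquad w(T_i\mu)\le w(\mu)\ \text{ if } i\le\range(\mu).
\end{equation}

\begin{Lemma}\label{annihilators}
Let $j\ge1$.
\begin{enumerate}
\item For $1\le i\le n$, the length of $Z_i(\RR)_{\dg j}$ is $\sum(w(\mu)-w(T_i\mu))$, summed over the monomials $\mu$ of degree $j$ in $T_i,\dots,T_n$.
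\item The length of $Z_\infty(\RR)_{\dg j}$ is $\sum w(\mu)$, summed over the monomials $\mu$ of degree $j$ in $T_{d+1},\dots,T_n$.
\item If $i\le d$, then $w(T_i^j)=0$ for $j\gg0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F=\RR/(T_1,\dots,T_{i-1})\RR$. The monomials in $(T_1,\dots,T_{i-1})$ come first in our order. So $F_{\dg j}$ is filtered with factors $M/K_\mu$, where $\mu$ runs over the monomials of degree $j$ in $T_i,\dots,T_n$. For $i=d+1$ this proves (2), since $N_l=M$ for $l>d$.

In $F_{\dg{j+1}}$ the monomials $T_i\mu$ come first. Thus $T_iF_{\dg j}$ is filtered with factors $M/K_{T_i\mu}$, and $(*)$ applies to $T_i\colon F_{\dg j}\to T_iF_{\dg j}$. The kernel of this map is therefore filtered with factors $K_{T_i\mu}/K_\mu$. Since $\range(T_i\mu)=\range(\mu)$, this proves (1).

For (3), note that $K_{T_i^j}$ consists of the $v\in M$ such that $T_i^jv=0$ in $F$. By Proposition \ref{rees}(1), for $j\gg0$ this means that $x_i^jv=0$ in $M^{(i-1)}$. For large $j$ this holds for all $v\in N_i$.
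\end{proof}

\subsection{Construction of the Algebra}

Let $U$ be a module of finite length with composition series $0=U_0\subset\dots\subset U_m=U$. For any submodule $K$, the factors $(U_s+K)/(U_{s-1}+K)$ have length at most one, so
\begin{equation}\label{count}
\ell(U/K)=\#\{\,s\mid U_s\not\subseteq U_{s-1}+K\,\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We build algebras $A_s=P\oplus\fa_s$ of two kinds, all graded by the monomials in $T_1,\dots,T_n$.

For each $i\le d$, choose a composition series of $U=N_i/K_{T_i}$. For each step $s$, let $J_s\subseteq k[T_1,\dots,T_i]$ be spanned by the monomials $\lambda$ such that
\[
U_s\subseteq U_{s-1}+K_{\lambda T_i}/K_{T_i}.
\]
This is an ideal, because $K_\mu$ increases with respect to divisibility. Let $\fa_s$ be the cyclic $P$-module $P/(J_s,T_{i+1},\dots,T_d)$, with its generator in multidegree $T_i$. Make $A_s=P\oplus\fa_s$ into an algebra by declaring that $\fa_s^2=0$.

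Next let $Q=(x_1,\dots,x_d)$, and choose a composition series of $U=M/QM$. If $\range(\mu)>d$, then $K_\mu\supseteq QM$. For each step $s$, let $J_s\subseteq k[T_1,\dots,T_n]$ be the ideal spanned by the monomials $\mu$ such that
\[
\range(\mu)>d\qquad\text{and}\qquad U_s\subseteq U_{s-1}+K_\mu/QM .
\]
Put $A_s=k[T_1,\dots,T_n]/J_s$ and $\fa_s=(T_{d+1},\dots,T_n)/J_s$.

Let $\fa$ be the direct sum of all the $\fa_s$, of both kinds. Let $A=P\oplus\fa$, where the product of two different summands of $\fa$ is zero. In other words, $A$ is the fiber product of the $A_s$ over $P$. It is a homogeneous algebra, and $\fa$ is an ideal generated by linear forms. By \eqref{count},
\begin{equation}\label{multi}
\dim_k\fa_\mu=w(\mu)\qquad\text{for all }\mu\ne1 .
\end{equation}
Together with \eqref{weights}, this proves (1).

Inspecting the two kinds of summand, we also see that
\begin{equation}\label{onto}
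\fa_{T_i\mu}=T_i\,\fa_\mu\qquad\text{if $i\le d$ and $\mu\ne1$ is a monomial in }T_i,\dots,T_n .
\end{equation}
For the first kind, this uses the equality $\range(T_i\mu)=\range(\mu)$.

\medskip\noindent\textbf{Claim.} For $j\ge2$ and $i\in\{1,\dots,d,\infty\}$, the modules $Z_i(\fa)_{\dg j}$ and $Z_i(\RR)_{\dg j}$ have the same length.

\medskip\noindent\textbf{Proof of Claim.} Let $1\le i\le d+1$. If $\mu$ has degree at least $2$ and involves one of $T_1,\dots,T_{i-1}$, apply \eqref{onto} to the first variable which divides $\mu$. This gives $\fa_\mu\subseteq(T_1,\dots,T_{i-1})\fa$. Hence, in degree $j\geq 2$, the module $\fa/(T_1,\dots,T_{i-1})\fa$ is the direct sum of the $\fa_\mu$ with $\mu$ a monomial of degree $j$ in $T_i,\dots,T_n$. For $i\le d$, the kernel of $T_i$ on such a summand has dimension $w(\mu)-w(T_i\mu)$, by \eqref{multi} and \eqref{onto}. Now compare with Lemma \ref{annihilators}(1) and (2). \hfill$\triangle$

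\medskip
In particular, $Z_\infty(\fa)$ has finite length. So $A$ is finite over $P$, and its regularity may be computed over $P$:
\[
\reg(A)=\max\{0,\reg(\fa)\}.
\]
The Claim and Proposition \ref{reg-formula} give
\begin{equation}\label{almost}
\max\{1,\reg(\fa)\}=\max\{1,\reg(\RR)\}.
\end{equation}

If $\fa=0$, then every $w(\mu)$ is zero, and Lemma \ref{annihilators} gives $\reg(\RR)=0=\reg(A)$.

If $\fa\ne0$, then $\fa_{\dg1}\neq0$. So $\reg(\fa)\ge1$, and $w(T_i)>0$ for some $i$. If $i>d$, then $Z_\infty(\RR)_{\dg1}\ne0$. If $i\le d$, Lemma \ref{annihilators}(3) provides a $j\ge1$ with $w(T_i^j)>w(T_i^{j+1})$. All the terms in Lemma \ref{annihilators}(1) are nonnegative, so $Z_i(\RR)_{\dg j}\neq0$. In either case $\reg(\RR)\ge1$, and \eqref{almost} gives $\reg(A)=\reg(\RR)$. By Proposition \ref{rees}(2), this proves (2).

Under the hypothesis of (3), $x_1$ is regular on $IM$, so $Z_1(\RR)$ vanishes in positive degrees. Hence $w(\mu)=w(T_1\mu)$ for all $\mu\ne1$. The surjections $T_1\colon\fa_\mu\to\fa_{T_1\mu}$ of \eqref{onto} are then bijective, and $T_1$ is regular on $A$.
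\end{proof}

\section{Modules with Prescribed Defect}\label{sec-converse}

For the rest of the paper $I=\m$, and the sequence $x_1,\dots,x_d$ is generic. The goal of this section is Theorem \ref{intro-converse}, in the following form.

\begin{Theorem}\label{converse}
Let $S=k[X_1,\dots,X_n]$, and let $R$ be its localization at the irrelevant maximal ideal. Let $A$ be a homogeneous quotient of $S$ of dimension $d$ and positive depth. Then there is an $R$-module $M$ of dimension $d$ and positive depth such that
\[
a_j(M)=H(A;j)-\binom{j+d-1}{j}\quad(j\ge1),\qquad \reg(\grm(M))=\reg(A).
\]
\end{Theorem}

The idea is to enlarge the ideal of a linear component of $A$ to a module with linear resolution.

\begin{Lemma}\label{construction}
In the situation of Theorem \ref{converse}, suppose that $\fa\neq0$ is an ideal of $A$, generated by linear forms, such that $A/\fa$ is a polynomial ring in $d$ variables. Let $h$ be a linear form which is regular on $A$. Let $V$ be a finitely generated graded $A$-module with
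\[
\fa\subseteq V\subseteq\fa A_h ,
\]
such that $V[1]$ is generated in degree $0$ and has a linear resolution. Put $W=A+V\subseteq A_h$. Then $M=W\otimes_SR$ satisfies the conclusions of Theorem \ref{converse}, and
\[
\grm(M)\cong A\oplus(V/\fa)[1].
\]
\end{Lemma}

\begin{proof}
The module $W$ is finitely generated over $A$ and contains $A$, and $h$ is regular on it. So $M$ has dimension $d$ and positive depth. Since $\fa$ is a minimal prime of $A$, it does not contain $h$. Hence $A\cap V=\fa$, and
\[
W/V\cong A/\fa,\qquad W/A\cong V/\fa .
\]
Write $\m$ also for the irrelevant ideal of $S$. Since $V$ is generated in degree $1$,
\begin{equation}\label{powers}
\m^jW=A_{\ge j}+V_{\ge j+1}=A_{\dg j}\oplus W_{\ge j+1}.
\end{equation}
Thus $\m^jW/\m^{j+1}W=A_{\dg j}\oplus(W/A)_{\dg{j+1}}$, and multiplication by linear forms respects this decomposition. This gives the formula for $\grm(M)$.

We have $\reg(\fa)\le\max\{\reg(A),1\}$ and $\reg((V/\fa)[1])\le\max\{0,\reg(\fa)-2\}$. So the second summand has regularity at most $\reg(A)$, and $\reg(\grm(M))=\reg(A)$.

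It remains to compute $a_j(M)$. We localize $V$ and $A/\fa$ without changing notation, and put $b_i(V)=0$ for $i>\dim V$. The generic elements $x_1,\dots,x_d$ form a regular system of parameters of $A/\fa$. So for $0\le i\le d$ the sequence
\[
0\lar V^{(i)}\lar M^{(i)}\lar(A/\fa)^{(i)}\lar0
\]
is exact. Its last term has positive depth for $i<d$, and equals $k$ for $i=d$. By Definition \ref{intro-def}, it follows that $b_i(M)=b_i(V)$ for $i<d$ and $b_d(M)=b_d(V)+1$.

Now $\grm(V)\cong V[1]$ has regularity $0$. The algebra which Theorem \ref{main} attaches to $V$ is therefore a polynomial ring, and $a_j(V)=0$. Consequently
\[
\sum_{i=0}^db_i(M)\binom{j+i-1}{i}=\binom{j+d-1}{d}+\ell(V/\m^jV)=\binom{j+d-1}{d}+\sum_{t\le j}H(V;t).
\]
On the other hand, \eqref{powers} gives
\[
\ell(M/\m^jM)=\sum_{t\le j}H(W;t)-H(A;j)=\binom{j+d}{d}+\sum_{t\le j}H(V;t)-H(A;j).
\]
Subtracting gives the formula for $a_j(M)$.
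\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
After passing to the generic initial ideal, we may assume that the nilradical $\fa$ of $A$ is generated by linear forms and that $A/\fa$ is a polynomial ring. If $\fa=0$, let $M$ be the localization of $A$. Otherwise, choose a linear form $h$ regular on $A$ and an integer $t\ge\reg(\fa)$, and put
\[
V=h^{1-t}\,\fa_{\ge t}.
\]
Then $V$ contains $\fa$, since $h^{t-1}\fa\subseteq\fa_{\ge t}$. Moreover $V[1]\cong\fa_{\ge t}[t]$ has a linear resolution, by the choice of $t$. Lemma \ref{construction} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-macaulay}]
By Theorems \ref{main} and \ref{converse}, the sequence $(a_j)$ occurs if and only if $\binom{j+d-1}{j}+a_j$ is the Hilbert function of a homogeneous algebra of dimension $d$ and positive depth. A function is the Hilbert function of a homogeneous algebra of positive depth exactly when its first difference is that of a homogeneous algebra: factor out a regular linear form, or adjoin a variable. Here the first difference is $1,h_1,h_2,\dots$, and Macaulay's theorem applies. Since $a_j\ge0$, the dimension equals $d$ if and only if $a_j=O(j^{d-1})$.
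\end{proof}

The embedding dimension of the ring may be restricted as well.

\begin{Corollary}
Let $n>d\ge1$. Consider the modules of dimension $d$ and positive depth over local rings with residue field $k$ and embedding dimension at most $n$. Their defect sequences are exactly the finite sums of sequences $H(A;j)-\binom{j+d-1}{j}$, where $A$ is a homogeneous $k$-algebra of dimension $d$, positive depth and embedding dimension at most $n$.
\end{Corollary}

\begin{proof}
If the $x_i$ generate $\m$ minimally, each algebra $A_s$ in the proof of Theorem \ref{main} is of this kind. For the converse, take a direct sum of modules provided by Theorem \ref{converse}; the numbers $b_i$ and $a_j$ are additive.
\end{proof}

We remark that adding the direct summand $R/(X_{i+1},\dots,X_n)$, where $1\le i\le d$, raises $b_i$ by one and changes neither the defect sequence nor the regularity. So in Theorem \ref{converse} one may prescribe $b_1,\dots,b_d$ arbitrarily, provided that they are large enough.

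\section{Bounding Hilbert Functions, Regularity and Betti Numbers}\label{sec-bounds}

We preserve the assumptions on $R$ and $M$ from Section 1, with $I=\m$, and write $\delta=\delta(M)$ and $a_j=a_j(M)$.

\subsection{Hilbert Functions}

\begin{Corollary}\label{hilbert}
For all $j\geq 1$,
\[
0\le a_j\le\binom{j+d+\delta-1}{j}-\binom{j+d-1}{j}.
\]
Given $d,\delta,s\ge1$, there is a Cohen--Macaulay module which attains the upper bound for all $j\le s$.
\end{Corollary}

\begin{proof}
The algebra of Theorem \ref{main} is a quotient of a polynomial ring in $d+\delta$ variables, which gives the bound. For sharpness, apply Lemma \ref{construction} with
\[
A=P[Y_1,\dots,Y_\delta]/(Y_1,\dots,Y_\delta)^{s+1},\qquad \fa=(Y_1,\dots,Y_\delta),\qquad h=T_1 ,
\]
and with $V$ the free $P$-module on the elements $T_1^{1-|\alpha|}Y^\alpha$, where $1\le|\alpha|\le s$. These elements have degree $1$, and $V$ is closed under multiplication by the $Y_l$. So $V$ is an $A$-module of regularity $1$ which contains $\fa$. The module $W=P\oplus V$ is free over $P$, hence Cohen--Macaulay.
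\end{proof}

\subsection{Castelnuovo--Mumford Regularity}

We first account for the submodule $L=\gm(M)$. The following lemma is a variant of \cite[Proposition 3.1]{RTV}.

\begin{Lemma}\label{torsion}
Suppose $d\ge1$. Let $r=\reg(\grm(\ov M))$ and $u=\ell(L\cap\m M)$. Then $L\cap\m^jM=0$ for $j>r+u$, and $\reg(\grm(M))\le r+u$.
\end{Lemma}

\begin{proof}
The kernel of $\grm(M)\to\grm(\ov M)$ is $L^*=\bigoplus_j(L\cap\m^jM)/(L\cap\m^{j+1}M)$. It is generated in degrees at most $r+1$, and its part of positive degree has length $u$. If $L^*_{\dg s}\ne0$ with $s>r$, then $L^*$ is nonzero in each of the degrees $r+1,\dots,s$. Hence $\End(L^*)\le r+u$, and both statements follow.
\end{proof}

\begin{Corollary}\label{gotz}
Suppose $d\ge1$. For $j\gg0$, the function $\binom{j+d-1}{j}+a_j$ agrees with a polynomial of the form \eqref{gotzmann}. If this expression has $g$ terms, then
\[
\reg(\grm(M))\le g-1+\ell(\gm(M)\cap\m M).
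\]
Every polynomial of the form \eqref{gotzmann} arises from a module $M$ of positive depth with $\delta(M)\le1$ and $\reg(\grm(M))=g-1$.
\end{Corollary}

\begin{proof}
By \eqref{bar}, $a_j(M)=a_j(\ov M)$ for $j\gg0$. Apply Gotzmann's theorem to the algebra attached to $\ov M$, which has positive depth, and then apply Lemma \ref{torsion}. For the last statement, apply Theorem \ref{converse} to the lexicographic quotient of $k[X_0,\dots,X_d]$ from Section \ref{classical}.
\end{proof}

If $e_0,\dots,e_d$ are the Hilbert--Samuel coefficients of $M$, then for $j\gg0$
\[
a_j=\sum_{i=1}^d\bigl(b_{d-i}-(-1)^ie_i\bigr)\binom{j+d-i-1}{d-i}.
\]
The term $i=0$ is absent because $a_j=O(j^{d-1})$. Thus $g$ depends only on the differences $b_{d-i}-(-1)^ie_i$. For a Cohen--Macaulay module it depends only on $e_1,\dots,e_d$, and not on the multiplicity.

\subsection{Betti Numbers}

Let $n=\embdim(R)$, and let $x_1,\dots,x_n$ generate $\m$ minimally. We write $\beta_{p,j}$ for the graded Betti numbers of $\grm(M)$ over $k[T_1,\dots,T_n]$.

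\begin{Proposition}\label{betti}
For all $p,q\ge1$,
\begin{align*}
\beta_{p,p+q}&\le\binom np a_q+\binom n{p-1}a_{q+2}\\
&\le\delta\cdot\left[\binom np\binom{n+q-2}{q-1}+\binom n{p-1}\binom{n+q}{q+1}\right].
\end{align*}
\end{Proposition}

\begin{proof}
We bound Koszul homology by annihilators, as in \cite{CHH}. Fix $q\geq 1$, and let $f(i,p)$ be the length of $H_p(T_1,\dots,T_i;\RR)_{\dg{p+q}}$. By Lemma \ref{annihilators}(1) and \eqref{weights}, $Z_i(\RR)_{\dg q}$ has length at most $a_q$. So the long exact sequence of Koszul homology gives
\[
f(i,1)\le f(i-1,1)+a_q,\qquad f(i,p)\le f(i-1,p)+f(i-1,p-1)\quad(p\ge2).
\]
Hence $f(n,p)\le\binom np a_q$. This also holds for $p=0$, since $\RR$ is generated in degree $0$.

The second sequence in \eqref{two-seq} yields an exact sequence
\[
H_p(\mathbf T;\RR)_{\dg{p+q}}\lar H_p(\mathbf T;\grm(M))_{\dg{p+q}}\lar H_{p-1}(\mathbf T;\RR_+)_{\dg{p+q+1}},
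\]
where $\mathbf T=T_1,\dots,T_n$. The last term involves only components of $\RR_+$ of degree at least $q+1$, so we may replace $\RR_+$ by $\RR$ there. This proves the first inequality.

For the second, \eqref{weights} gives $w(\mu)\le w(T_{\range(\mu)})$ and $\sum_iw(T_i)=\delta$. There are $\binom{n+j-2}{j-1}$ monomials of degree $j$ divisible by a given variable. Hence $a_j\le\delta\binom{n+j-2}{j-1}$.
\end{proof}

In particular, suppose $\bdeg(M_t)/\nu(M_t)\to1$ for a sequence of $R$-modules $M_t$. Then $\beta_{p,p+q}(\grm(M_t))/\nu(M_t)\to0$ for each $p$ and each $q\ge1$.

\section{Small Defect}\label{sec-one}

Suppose $M$ is Cohen--Macaulay and $\delta(M)=1$. The solution of Sally's conjecture, in the form given in \cite[Chapter 4]{RV}, shows that the Hilbert series of $\grm(M)$ is $(\nu(M)+z^s)/(1-z)^d$ for some $s\geq 1$. In the next theorem, this series corresponds to a principal ideal $J$ of degree $s$. Without the Cohen--Macaulay hypothesis, $J$ can be any nonzero proper saturated ideal.

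\begin{Theorem}\label{one}
Let $d\ge1$ and $S=k[X_0,\dots,X_d]$. If $\dim M=d$ and $\bdeg(M)=\nu(M)+1$, then there is a homogeneous ideal $0\ne J\subsetneq S$, either saturated or equal to $S_+$, such that
\[
a_j(M)=H(S/J;j-1)\quad(j\ge1),\qquad \reg(\grm(M))=\reg(J).
\]
Every such ideal occurs. If $J$ is saturated, one can choose $M$ of positive depth so that $S/X_0J$ is a direct summand of $\grm(M)$.
\end{Theorem}

\begin{proof}
The algebra $A$ of Theorem \ref{main} has embedding dimension $d+1$, and $\fa$ is generated by one linear form. So $A\cong S/X_0J$ and $\fa\cong(S/J)[-1]$ for a proper ideal $J$, which is nonzero because $\dim A=d$. This gives both formulas, since $\reg(A)=\reg(\fa)=\reg(S/J)+1=\reg(J)$.

If $L\cap\m M=0$, then $\fa$ has positive depth, so $J$ is saturated. Otherwise \eqref{bar} forces $\ell(L\cap\m M)=1$ and $a_1(\ov M)=0$. By Theorem \ref{main}, all $a_j(\ov M)$ then vanish and $\reg(\grm(\ov M))=0$. Lemma \ref{torsion} gives $L\cap\m^2M=0$. So $a_2(M)=0$, and $J=S_+$.

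Conversely, if $J$ is saturated, then $A=S/X_0J$ has dimension $d$ and positive depth. Apply Lemma \ref{construction} with $\fa=X_0A$, taking $V$ as in the proof of Theorem \ref{converse}. If $J=S_+$, let $M$ be the localization of $S/X_0S_+$.
\end{proof}

\begin{Example}
Let $J$ be the ideal of $e\geq 1$ distinct $k$-rational points in $\mathbf P^d$, and write the Hilbert series of $S/J$ as $h(z)/(1-z)$. The module $V$ above is Cohen--Macaulay of dimension $1$ and multiplicity $e$. So $\bdeg(M)=e+1$ and $\nu(M)=e$, and $\grm(M)$ has Hilbert series
\[
\frac1{(1-z)^d}+\frac e{1-z}-h(z).
\]
\end{Example}

Theorem \ref{one} also shows that positive depth cannot be dropped from Theorem \ref{intro-converse}. The algebra $k[X_0,X_1]/X_0(X_0,X_1)^2$ would require the defect sequence $1,2,0,0,\dots$, and no module of dimension one has this sequence.

Finally, we apply Theorem \ref{intro-main} to the maximal ideal. This describes the Hilbert function of $R$ by an algebra whose embedding codimension is the excess in the inequality $\bdeg(R)\ge\embcod(R)+1$.

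\begin{Corollary}
Suppose $\dim R=d\ge1$, and let $c=\embcod(R)$. The algebra $A$ attached to the module $\m$ satisfies
\[
\embcod(A)=\bdeg(R)-c-1,\qquad \reg(A)+1=\max\{1,\reg(\grm(R))\}.
\]
In particular, $\bdeg(R)=c+1$ if and only if $\reg(\grm(R))\le1$.
\end{Corollary}

\begin{proof}
We show by induction on $d\geq 0$ that $\bdeg(\m)=\bdeg(R)+d-1$. For $d=0$ this says that $\ell(\m)=\ell(R)-1$. For $d>0$ we have $\gm(\m)=\gm(R)$, so we may assume that $\depth(R)>0$. For generic $x$, the exact sequence
\[
0\lar k\lar\m/x\m\lar\m/xR\lar0
\]
gives $\bdeg(\m)=1+\bdeg(\m/xR)$. The induction hypothesis for $R/xR$ finishes the step.

Since $\nu(\m)=c+d$, we obtain $\delta(\m)=\bdeg(R)-c-1$. The formula for the regularity follows from $\grm(\m)=\grm(R)_+[1]$ and the exact sequence $0\to\grm(R)_+\to\grm(R)\to k\to0$.
\end{proof}

The last assertion extends \cite[Corollary 3.4.10]{G} to local rings, and removes from it the Buchsbaum hypothesis and the restriction on the characteristic.

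\end{document}
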